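\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}

\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\ep}{\varepsilon}
\newcommand{\qi}[1]{\langle #1\rangle}
\newcommand{\qua}[2]{\genfrac{\langle}{\rangle}{0pt}{}{#1}{#2}}

\begin{document}

\title{Infinite log-concavity of quantum binomial coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The operator $\cL$ replaces a sequence $(a_k)$ by $(a_k^2-a_{k-1}a_{k+1})$.
A sequence of Laurent polynomials in $q$ is \emph{infinitely $q$-log-concave}
if no negative coefficient appears when $\cL$ is iterated. McNamara and Sagan
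conjectured that every row of the quantum Pascal triangle has this property,
and checked the rows $n\le53$. We prove the conjecture for all but finitely
many rows, and in a stronger form: for all sufficiently large $n$, every entry
of every iterate is the character of a representation of $SL_2$. We also show
that the coefficients of Euler's product $\prod_{j\ge0}(1+t^jx)$ form an
infinitely $t$-log-concave sequence. The proofs use no computer calculations.
\end{abstract}

\section{Introduction}

Consider a sequence
$$
(a_k)=a_0,a_1,a_2,\ldots
$$
in a commutative ring, where $a_k=0$ if $k$ is negative or lies past the end
of a finite sequence. The \emph{$\cL$-operator} sends it to the sequence whose
$k$th entry is $a_k^2-a_{k-1}a_{k+1}$. We write $a_k^{(i)}$ for the $k$th entry
of $\cL^i(a_k)$. Following Boros and Moll~\cite{bm}, a real sequence is
\emph{infinitely log-concave} if all the $a_k^{(i)}$ are nonnegative.

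The original questions about real sequences have now been answered.
Br\"and\'en~\cite{bra} showed that $\cL$ preserves the property of having a
generating polynomial with only real nonpositive zeros, which settles the rows
of Pascal's triangle. Br\"and\'en and Chasse~\cite{bc} settled the columns. Xie
and Zhang~\cite{xz} proved that the Boros--Moll sequences are infinitely
log-concave, and Xie, Zhang and Zhang~\cite{xzz} gave an analytic criterion
covering several more families.

Much less is known when the inequalities must hold coefficient by coefficient.
A sequence of Laurent polynomials in $q$ is \emph{infinitely $q$-log-concave}
if every $a_k^{(i)}$ has nonnegative coefficients. The \emph{quantum integers}
and \emph{quantum binomial coefficients} are
$$
\qi n=\frac{q^n-q^{-n}}{q-q^{-1}},\qquad
\qua nk=\frac{\qi n\qi{n-1}\cdots\qi{n-k+1}}{\qi 1\qi 2\cdots\qi k}.
$$
McNamara and Sagan proposed the following $q$-analogue of Boros and Moll's
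question about Pascal's triangle, and verified it for $n\le53$.

\begin{conj}[{\cite[Conjecture 5.5(a)]{ms}}]\label{ms:con}
For every $n\ge0$, the row $\left(\qua nk\right)_{k\ge0}$ is infinitely
$q$-log-concave.
\end{conj}

As in~\cite{gk}, one can ask for more. Call a Laurent polynomial \emph{Schur
nonnegative} if it is a nonnegative linear combination of
$\qi1,\qi2,\ldots$. These are the irreducible characters of $SL_2$, so Schur
nonnegativity is preserved by products. It clearly implies that the
coefficients are nonnegative.

Now $\qua nk$ is the $k$th elementary symmetric function of
$q^{n-1},q^{n-3},\ldots,q^{1-n}$, and every Schur function of these variables
is a character of $SL_2$. By~\cite[Theorem 6.4]{ms} and the standard involution
on symmetric functions, the $i$th iterate of the sequence of elementary
symmetric functions has a nonnegative Schur expansion for $i\le3$. Hence
\begin{equation}\label{three}
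\cL^i\left(\qua nk\right)_{k\ge0}\quad\text{is Schur nonnegative for }0\le i\le3.
\end{equation}
The same theorem shows that the statement about symmetric functions fails at
$i=4$. Guti\'errez and Krattenthaler~\cite{gk} proved a strong form of the case
$i=1$ of~\eqref{three}. Br\"and\'en's theorem shows that all iterates are
nonnegative at each real $q>0$, but it does not control their coefficients. We
know of no earlier coefficientwise result for infinitely many rows with even
$i=4$. Our main theorem treats all $i$ at once.

\begin{thm}\label{main}
There is an integer $n_0$ such that, for all $n\ge n_0$ and all $i\ge0$, every
entry of $\cL^i\left(\qua nk\right)_{k\ge0}$ is Schur nonnegative. In
particular, Conjecture~\ref{ms:con} holds for all $n\ge n_0$.
\end{thm}

In terms of representations, let $V$ be a complex vector space of large
dimension. Iterating $\cL$ on the exterior powers of $V$ produces virtual
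representations of $GL(V)$, and negative multiplicities occur at the fourth
step. After restriction to the principal $SL_2$, they never occur. We have not
computed $n_0$, so finitely many rows of Conjecture~\ref{ms:con} remain open.

Section~\ref{local} reduces the theorem to finitely many inequalities at each
index $k$. Section~\ref{limit} proves these inequalities for every $k$ in the
limit $n\to\infty$, by constructing an expansion of each iterate into products
with nonnegative coefficients. In Section~\ref{ends} we transfer the result to
fixed $k$ and large $n$. Section~\ref{bulk} handles large $k$, uniformly in
$n$, by a saddle point argument and completes the proof. The last section
lists what is left to do.

\section{Factor log-concavity at one index}\label{local}

For nonnegative sequences, the inequality $a_k^2\ge ra_{k-1}a_{k+1}$ is
preserved by $\cL$ when $r\ge(3+\sqrt5)/2$; see~\cite{cc,ms}. We take $r=8/3$
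and allow each index to reach this inequality at a different step, as is done
for real sequences in~\cite[Section 2]{xzz}.

Given a sequence $(a_k)$, an index $k$ and an integer $J\ge0$, define the
\emph{test elements} for $(k,J)$ by
$$
F_i=a_k^{(i)}\quad(0\le i\le J),\qquad
F_{J+1}=\bigl(a_k^{(J)}\bigr)^2-\tfrac83\,a_{k-1}^{(J)}a_{k+1}^{(J)}.
$$
Throughout the paper we put $N=2^i$. By induction, $F_i$ is a linear
combination of monomials
\begin{equation}\label{mono}
a_{k_1}\cdots a_{k_N},\qquad k_1+\cdots+k_N=Nk,\qquad |k_j-k|\le i.
\end{equation}
The absolute values of the coefficients sum to at most $2^N$, and the
coefficient of $a_k^N$ is $1$.

Let $\cP$ be a subset of a commutative real algebra which contains the
nonnegative reals and is closed under sums and products. Write $x\ge y$ if
$x-y\in\cP$. Say that $k$ \emph{settles at level $J$} if all the test elements
for $(k,J)$ lie in $\cP$. If the sequence itself lies in $\cP$, then any $k$
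with $a_{k-1}a_{k+1}=0$ settles at level $0$.

\begin{lem}\label{settle}
If every index $k$ settles at some level $J(k)$, then $a_k^{(i)}\in\cP$ for all
$i$ and $k$.
\end{lem}

\begin{proof}
We show by induction on $i$ that $\cL^i(a_k)$ lies in $\cP$ and satisfies the
$\frac83$-factor inequality at each $k$ with $J(k)\le i$. This holds for $i=0$.
Assume it for $(b_k)=\cL^i(a_k)$, and let $(c_k)=\cL(b_k)$. If $J(k)>i$ then
$c_k\ge0$ by hypothesis. Otherwise $c_k\ge\frac53b_{k-1}b_{k+1}\ge0$. So
$0\le c_k\le b_k^2$ for all $k$. When $J(k)\le i$ this gives
$$
c_k^2\ge\tfrac{25}9b_{k-1}^2b_{k+1}^2\ge\tfrac83c_{k-1}c_{k+1}.
$$
When $J(k)=i+1$ the required inequality is a hypothesis.
\end{proof}

\section{The limiting row}\label{limit}

Put $t=q^{-2}$. Then
\begin{equation}\label{lim}
q^{-k(n-1)}\qua nk=e_k\prod_{h=0}^{k-1}(1-t^{n-h}),\qquad\text{where}\quad
e_k=\frac{t^{k(k-1)/2}}{(1-t)(1-t^2)\cdots(1-t^k)}.
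\end{equation}
The power of $q$ on the left only multiplies each test element by a power of
$q$. So the sequence $(e_k)$, whose generating function is Euler's product,
governs the extreme coefficients of every long row. It has to be understood
exactly, for small $k$ as well as large.

Call a rational function of $t$ \emph{nonnegative} if its Laurent series at $0$
has nonnegative coefficients, and \emph{increasing} if its product with $1-t$
is nonnegative. A \emph{scalar} will mean a Laurent polynomial in $t$ with
nonnegative real coefficients. Let
$$
[x]=\frac{1-t^x}{1-t},\qquad
\rho_s=\frac{t[k+s-1]}{[k+s]}=1-\frac1{[k+s]},\qquad
B_i(k)=\frac{[2]^{\lfloor N/4\rfloor}\,e_k^N}{[k+1]^{N-1}}.
$$
To avoid boundary cases when deriving identities, fix $0<t<1$ and extend $e_k$
to real $k$ by the formula
$e_k=t^{k(k-1)/2}\prod_{h\ge1}(1-t^{k+h})/(1-t^h)$. This vanishes at negative
integers, as it should. An identity proved for nonintegral $k$ then holds by
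continuity at each integer where no denominator vanishes.

We will write $e_k^{(i)}$ as a finite sum of products, called terms. The
\emph{quotient} of two nonzero terms $f$ and $g$ is
$Z=f(k-1)g(k+1)/\bigl(f(k)g(k)\bigr)$. Summing over ordered pairs of terms at
level $i$ or $J$, respectively, gives
\begin{equation}\label{pairs}
e_k^{(i+1)}=\sum_{f,g}fg\,(1-Z),\qquad
F_{J+1}=\frac83\sum_{f,g}fg\left(\frac38-Z\right).
\end{equation}
We will use the telescoping identity
\begin{equation}\label{tele}
\vartheta^M-z_1\cdots z_M=\sum_{j=1}^M\vartheta^{M-j}z_1\cdots z_{j-1}(\vartheta-z_j)
\end{equation}
and the following consequences of the definitions:
\begin{gather}
\frac{B_i(k-1)B_i(k+1)}{B_i(k)^2}=\rho_1\rho_2^{N-1},\qquad
B_{i+1}=\frac{B_i^2}{[k+1]}\quad(i\ne1),\label{base}\\
1-\rho_s=\frac{t^{1-s}\rho_2\rho_3\cdots\rho_s}{[k+1]}\quad(s\ge1),\qquad
1-\rho_0=\frac{t}{[k+1]\rho_1}.\label{center}
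\end{gather}

\begin{lem}\label{low}
For $i\le4$, $e_k^{(i)}$ is a sum of scalar multiples of the terms below. In
the quotients, unprimed exponents belong to $f$ and primed ones to $g$.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l}
i&\text{terms}&\text{quotients}\\ \hline
0&B_0&\rho_1\\
1&B_1&\rho_1\rho_2\\
2&B_2\rho_2&\rho_1^2\rho_2\rho_3\\
3&B_3\rho_1^x\rho_2^3\rho_3,\quad 0\le x\le1&
 \rho_0^x\rho_1^{4-x-x'}\rho_2^{2+x'}\rho_3\rho_4\\
4&B_4\rho_1^x\rho_2^y\rho_3^3\rho_4,\quad 0\le x\le3,\ 7\le y\le9&
 \rho_0^x\rho_1^{1+y-x-x'}\rho_2^{18+x'-y-y'}\rho_3^{y'-5}\rho_4\rho_5
\end{array}
$$
Moreover, $e_k^{(5)}$ is a sum of scalar multiples of products of $B_5$ with at
most $47$ factors $\rho_s$, where $0\le s\le5$.
\end{lem}

\begin{proof}
Replacing $k$ by $k\pm1$ turns $\rho_s$ into $\rho_{s\pm1}$, so the quotients
follow from the terms and~\eqref{base}. Each has nonnegative exponents summing
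to $N$. For the step from $i=1$ to $i=2$, use
$1-\rho_1\rho_2=[2](1-\rho_2)$. For the other steps, list the factors of $Z$ in
decreasing order of subscript, apply~\eqref{tele} with $\vartheta=1$, and then
use~\eqref{center}.

At $i=2$ the summands adjoin $\rho_2\rho_3$ or $\rho_1\rho_2\rho_3$ to $fg$. At
$i=3$ they adjoin $\rho_2^j\rho_3\rho_4$ with $1\le j\le2+x'$, or
$\rho_1^j\rho_2^{2+x'}\rho_3\rho_4$ with $0\le j\le3-x-x'$. This gives the
table. At $i=4$ the exponents of $\rho_1$ and $\rho_3$ in $Z$ are at least $2$,
so each factor $\rho_s$ is followed in the list by at least $s-1$ others. Hence
each summand adjoins at most $15$ factors to the at most $32$ in $fg$.
\end{proof}

From $i=5$ on, the quotients can have negative exponents, and telescoping no
longer suffices. We enlarge the class of terms as follows. For $i\ge5$, let
$$
K=N/4,\qquad m=N/32-1.
$$
A \emph{term of level $i$} is the product of $B_i$, a scalar, and
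\begin{itemize}
\item at most $m$ factors $1-t$,
\item at most $N(i-2)/2$ \emph{short letters} $\rho_s$, with $5-i\le s\le i$,
\item at most $2m$ \emph{long letters} $[k+a]/[k+b]$ or $t^k/[k+b]$, with
$-N/8\le a,b\le i$.
\end{itemize}
All the shifts are integers. By Lemma~\ref{low}, $e_k^{(5)}$ is a sum of terms
of level $5$. A \emph{remainder} at level $i$ is a sum of scalar multiples of
\begin{equation}\label{rem}
\frac{(1-t)^p\,[k-K]}{[k+\alpha][k+\beta]}\quad\text{and}\quad
\frac{(1-t)^p\,t^k}{[k+\alpha][k+\beta]},\qquad
p\in\{0,1\},\quad -K<\alpha,\beta\le i+1.
\end{equation}

The troublesome factors of a quotient will be the $\rho_b/\rho_a$ with $a<b$.
Call these \emph{bad}, and define the \emph{cost} of such a factor to be
$$
\ep=\frac{b-a}{K+a-1}\max\left(1,\frac{K+2}{K+b}\right).
$$
The next lemma says that $\ep$ copies of $\rho_2$ can compensate for it.

\begin{lem}\label{cost}
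If $-K<b\le i+1$ then $1-\rho_b$ is a remainder in which only $p=0$ occurs. If
$1-K<a<b\le i+1$ and $z=\rho_b/\rho_a$ has cost $\ep$, then
$$
1-z^{-1},\qquad \ep(1-\rho_2)-(z-1),\qquad \ep(\rho_2^{-1}-1)-(1-z^{-1})
$$
are remainders.
\end{lem}

\begin{proof}
Call a sum of scalar multiples of the numerators in~\eqref{rem}
\emph{admissible}. Let $d\ge0$ and $h=K+\alpha\ge1$ be integers, and let
$x\ge d/h$. Then
\begin{equation}\label{adm}
x[k+\alpha]-t^{k+\alpha}[d]
=x[k-K]+t^{k-K}\Bigl(\bigl(x-\tfrac dh\bigr)[h]
+\frac1h\sum_{0\le u<h\le v<h+d}(t^u-t^v)\Bigr)
\end{equation}
is admissible. The case $d=0$ handles $1-\rho_b=[k+b]/[k+b]^2$.

Now let $d=b-a$. Direct calculation gives
$$
z-1=\frac{t^{k+a-1}[d]}{[k+a-1][k+b]},\qquad
1-z^{-1}=\frac{t^{k+a-1}[d]}{[k+a][k+b-1]},\qquad
\rho_2^{-1}-1=\frac1{t[k+1]}.
$$
So $1-z^{-1}$ is a remainder. Up to a power of $t$, the other two expressions
have the form
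$$
\frac{\ep}{[k+\gamma]}-\frac{t^{k+\alpha}[d]}{[k+\alpha][k+\beta]}
=\frac{\ep[k+\beta]-x[k+\gamma]}{[k+\beta][k+\gamma]}
+\frac{x[k+\alpha]-t^{k+\alpha}[d]}{[k+\alpha][k+\beta]},
$$
where $(\alpha,\beta,\gamma)$ is $(a-1,b,2)$ or $(a,b-1,1)$. Choose
$x=d/(K+\alpha)$, so that the second numerator on the right is admissible. For
both triples we have
$$
\ep\ge x\max\left(1,\frac{K+\gamma}{K+\beta}\right);
$$
for the second, use $(K+a)(K+b-1)\ge(K+a-1)(K+b)$. If $\beta\ge\gamma$, the
first numerator is $(\ep-x)[k+\beta]+xt^{k+\gamma}[\beta-\gamma]$. If
$\beta<\gamma$, it is $(\ep-x)[k+\beta]-xt^{k+\beta}[\gamma-\beta]$. Either way
it is admissible by~\eqref{adm}.
\end{proof}

Let $f$ and $g$ be terms of level $i\ge5$. Their quotient $Z$ is a product of
\emph{elementary factors}. These are the $N$ factors of $\rho_1\rho_2^{N-1}$, a
factor $\lambda(k-1)/\lambda(k)$ for each letter $\lambda$ of $f$, and a factor
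$\lambda(k+1)/\lambda(k)$ for each letter $\lambda$ of $g$. A \emph{partial
quotient} is the product of some of the elementary factors. One example is
$$
Z_0=\rho_1\rho_2^{N/2+1}.
$$

\begin{lem}\label{step}
With this notation the following statements hold.
\begin{enumerate}
\item[(i)] The product of $fg$, a partial quotient and a remainder is a sum of
terms of level $i+1$.
\item[(ii)] Both $1-Z_0$ and $Z_0-Z$ are sums of partial quotients multiplied
by remainders.
\end{enumerate}
Consequently, $e_k^{(i)}$ is a sum of terms of level $i$ for every $i\ge5$.
\end{lem}

\begin{proof}
Multiplying $fg$ by a partial quotient shifts some letters by $\pm1$ and
adjoins at most $N$ short letters. Each expression in~\eqref{rem} is
$(1-t)^p/[k+1]$ times two long letters, one of them $[k+1]/[k+\beta]$. So we
obtain $B_{i+1}$ with at most $2m+1$ factors $1-t$, at most $N(i-1)$ short
letters and at most $2(2m+1)$ long letters. These are the bounds for level
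$i+1$, and all shifts lie in the required ranges. This proves~(i).

In~(ii), the claim for $1-Z_0$ follows from~\eqref{tele} and
Lemma~\ref{cost}. For $Z_0-Z$ we need the elementary factors coming from
letters:
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
\lambda&\rho_s&[k+a]/[k+b]&t^k/[k+b]\\ \hline
\lambda\text{ in }f&\rho_{s-1}/\rho_s&\rho_a/\rho_b&1/\rho_b\\
\lambda\text{ in }g&\rho_{s+1}/\rho_s&\rho_{b+1}/\rho_{a+1}&\rho_{b+1}
\end{array}
$$
All subscripts here lie between $-K/2$ and $i+1$. Besides these factors,
$Z/Z_0$ contains $N/2-2$ copies of $\rho_2$. Merge each factor $1/\rho_b$ with
one of those copies. Then $Z/Z_0=\prod_jz_j$, where each $z_j$ is either bad or,
by Lemma~\ref{cost}, such that $1-z_j$ is a remainder.

We claim that the number $R$ of unmerged copies of $\rho_2$ is at least the
total cost of the bad factors. A short letter gives a bad factor only if it
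belongs to $g$. Since $K\ge8$ and $i-5\le K/16$, its cost is at most
$$
\frac{K+2}{(K+5-i)^2-1}\le\frac3{2K}.
$$
So the short letters cost at most $3(i-2)$ in all. Long letters occur only for
$i\ge6$, when $K\ge16$ and $i+1\le K/2$. Then a bad factor $\rho_b/\rho_a$ costs
at most $K/(K/2-1)<3$ if $b\ge2$, and at most $(2-a)/(K+a-1)<2$ if $b\le2$.
Counting any copy lost in merging, each long letter therefore needs at most
three copies of $\rho_2$. There are at most $4m$ long letters, and
$$
3(i-2)+12m=3i-18+3N/8\le N/2-2.
$$
This proves the claim.

The costs are not integers, so we interpolate instead of telescoping. For
$0\le\tau\le1$ write $\widehat z=1-\tau+\tau z$ and
$\Pi=\prod_j\widehat z_j$. Then
$$
1-Z/Z_0=\int_0^1\sum_j(1-z_j)\frac{\Pi}{\widehat z_j}\,d\tau.
$$
The unmerged copies of $\rho_2$ contribute $R(1-\rho_2)\Pi/\widehat\rho_2$ to
the sum. By the claim, we can give each bad factor $z$ a part of the
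coefficient $R$ equal to its cost $\ep$. Combined with the summand for $z$,
this yields
$$
\frac{\Pi}{\widehat\rho_2\,\widehat z}
\Bigl((1-\tau)\bigl(\ep(1-\rho_2)-(z-1)\bigr)
+\tau\rho_2z\bigl(\ep(\rho_2^{-1}-1)-(1-z^{-1})\bigr)\Bigr).
$$
Apply Lemma~\ref{cost}, expand the remaining factors $\widehat z_j$, and
integrate. This writes $1-Z/Z_0$ as a sum of subproducts of $\prod_jz_j$
multiplied by remainders. Multiplying by $Z_0$ proves~(ii). The last assertion
follows from~\eqref{pairs} by induction.
\end{proof}

We still have to see that the terms have the right sign. For $i\ge2$ and
integers $k\ge2$,
\begin{equation}\label{den}
B_i=\frac{t^{Nk(k-1)/2}}{(1-t)^{N/4+1}(1-t^2)^{3N/4}(1-t^{k+1})^{N-1}}
\prod_{h=3}^k\frac1{(1-t^h)^N}.
\end{equation}

\begin{lem}\label{sign}
Let $i\ge5$, and let $k\ge12$ be an integer with $k>N/8$. Then the value at $k$
of any term of level $i$ is increasing.
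\end{lem}

\begin{proof}
Each long letter is $1-t$ times a nonnegative series. So after multiplying the
term by $1-t$ there are at most $3m+1$ factors $1-t$ to cancel,
and~\eqref{den} has enough. It remains to absorb the numerators $1-t^v$ of the
short letters into the last product in~\eqref{den}. Here
$k+4-i\le v\le k+i-1$. The hypotheses give $k\ge2i-1$, so the number of
representations $v=h+h'$ with $3\le h\le h'\le k$ is
$$
\lfloor v/2\rfloor-\max(3,v-k)+1\ge\lfloor(k-i)/2\rfloor\ge(i-2)/2.
$$
Remove the numerators one at a time, using
$$
\frac{1-t^{h+h'}}{(1-t^h)(1-t^{h'})}=\frac1{1-t^h}+\frac{t^{h'}}{1-t^{h'}}
\quad(h\ne h'),\qquad\frac{1-t^{2h}}{1-t^h}=1+t^h.
$$
In each resulting summand, a step uses up one denominator factor. Before any
step fewer than $N(i-2)/2$ have been used, so fewer than $(i-2)/2$ values of
$h$ are exhausted. Different representations of $v$ have no part in common, so
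one of them is always available.
\end{proof}

Let $J(1)=2$ and $J(k)=4$ for $2\le k\le11$. For $k\ge12$, define $J=J(k)$ by
$2^{J-2}<k\le2^{J-1}$.

\begin{thm}\label{euler}
For $k\ge1$, each test element $F_i$ of the sequence $(e_k)$ for $(k,J(k))$ is
increasing and satisfies $\lim_{t\to1}(1-t)^{Nk}F_i>0$. Consequently, $(e_k)$ is
infinitely $t$-log-concave.
\end{thm}

\begin{proof}
Write $J=J(k)$. For an integer $M$ let $\vartheta=1-1/M$, so that
$\vartheta^M<1/\ee<3/8$. If $1\le k+s\le M$ then
\begin{equation}\label{theta}
\vartheta-\rho_s=\frac1M\Bigl(M-k-s+(1-t)\sum_{h=1}^{k+s-1}[h]\Bigr)\frac1{[k+s]}.
\end{equation}

First let $k\ge12$. Take $f,g$ of level $J$ and put $M=2^{J-1}+2\ge k+2$, the
number of factors in $Z_0$. We have
$$
\tfrac38-Z=\bigl(\tfrac38-\vartheta^M\bigr)+(\vartheta^M-Z_0)+(Z_0-Z).
$$
Since $k$ is now fixed, scalars may depend on it. Then $1=[k+1](1-\rho_1)$ is a
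remainder, and so is~\eqref{theta} for $s=1,2$. By~\eqref{pairs}, \eqref{tele}
and Lemma~\ref{step}, $F_{J+1}$ is a sum of values at $k$ of terms of level
$J+1$. So Lemma~\ref{sign} shows that $F_i$ is increasing for $5\le i\le J+1$.

The elements $F_0$ and $F_1$ are visibly increasing for all $k\ge1$. For
$k\ge2$ and $2\le i\le4$, note that $\prod_s\rho_s^{X_s}$ is a power of $t$
times $\prod_s(1-t^{k+s})^{X_{s+1}-X_s}$. For the terms in Lemma~\ref{low}, the
only numerators are powers of $1-t^k$ and $1-t^{k+1}$. These cancel
against~\eqref{den}, so the terms are increasing.

Next consider $F_5$ for $2\le k\le11$. Apply~\eqref{tele} to each quotient at
level $4$, with $M=16$. As~\eqref{theta} is $(1-t)^2$ times a nonnegative
series, it suffices that $(1-t)^3B_4^2\prod_{s=0}^5\rho_s^{X_s}$ be nonnegative
whenever the product consists of the factors $\rho_s$ of $fg$ and some of those
of $Z$. From the table,
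$$
X_0\le3,\qquad X_1\le10,\qquad 21\ge X_2\ge X_3\ge X_4\ge X_5.
$$
So the numerators divide $(1-t)^3(1-t^{k-1})^3(1-t^k)^{10}(1-t^{k+1})^{21}$, and
they cancel factor by factor against the square of~\eqref{den}. For $k=1$ we
compute
$$
F_2=\frac1{(1-t)^2(1-t^2)(1-t^3)},\qquad
3(1-t)F_3=\frac{3+6t+6t^2+6t^3-5t^4}{(1-t)(1-t^2)^3(1-t^3)^2(1-t^4)}.
$$
Both $F_2$ and $F_3$ are increasing, the latter because the coefficients of the
last numerator have positive partial sums.

Finally, let $t$ be a real number in $(0,1)$. At levels $i\le J$, all terms,
partial quotients and remainders take nonnegative values at $k$. Hence
$Z\le Z_0$ when $i\ge5$. With the table, this shows that
$Z\le\rho_1\le k/(k+1)$ at all these levels, and that $Z\le1/\ee$ at level $J$.
By~\eqref{pairs},
$$
F_{i+1}\ge\frac{F_i^2}{k+1}\quad(i<J),\qquad
F_{J+1}\ge\Bigl(1-\frac8{3\ee}\Bigr)F_J^2.
$$
The limits exist by~\eqref{mono}, and they are positive because
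$(1-t)^kF_0\to1/k!$. The last assertion follows from Lemma~\ref{settle}.
\end{proof}

\section{Entries near the ends of a row}\label{ends}

From now on $a_k=\qua nk$, and $\cP$ is the set of Schur nonnegative Laurent
polynomials. A test element $F$ is invariant under $q\mapsto q^{-1}$, and its
exponents all have the same parity. Thus $F=\sum_{d\ge1}\mu_d\qi d$, where
\begin{equation}\label{mu}
\mu_d\text{ is the coefficient of }q^d\text{ in }(q-q^{-1})F.
\end{equation}
When $k$ is fixed, all the monomials~\eqref{mono} have the same limiting shape
as $n\to\infty$. This lets us read off the signs of the $\mu_d$ from
Theorem~\ref{euler}.

\begin{prop}\label{fixed}
For each $k\ge1$ there is an $n_k$ such that the index $k$ settles at level
$J(k)$ in every row $n\ge n_k$.
\end{prop}

\begin{proof}
Let $F=F_i$ be a test element and put $D=Nk$. By~\eqref{three} we may assume
$D\ge8$. Equations~\eqref{mono} and~\eqref{lim} give
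$$
F=q^{D(n-1)}P(t),\qquad P(t)=\sum_{\nu=0}^Dt^{\nu n}R_\nu(t).
$$
Here the $R_\nu$ are rational power series independent of $n$, and $R_0$ is the
corresponding test element of $(e_k)$. Let $c_j$ be the coefficient of $t^j$ in
$(1-t)P$. By~\eqref{mu} we must show that $c_j\ge0$ for $j\le D(n-1)/2$. The
symmetry of $F$ gives $c_j=-c_{D(n-1)+1-j}$.

Let $\Lambda=\lim_{t\to1}(1-t)^DR_0$, which is positive by
Theorem~\ref{euler}. Every nonzero monomial~\eqref{mono} contains exactly $D$
factors $1-t^{n-h}$, so $(1-t)^DR_\nu\to(-1)^\nu\binom D\nu\Lambda$. The other
poles of $R_\nu$ are roots of unity and have order at most $D/2$. By partial
fractions, for $p=1,2$ the coefficient of $t^j$ in $(1-t)^pP$ is
\begin{equation}\label{spline}
\Lambda\,n^{D-p-1}\beta_D^{(p)}(j/n)+O\bigl((j+1)^{D-p-2}\bigr),
\end{equation}
uniformly in $n$ and $j\ge0$, where
$$
\beta_D(x)=\frac1{(D-1)!}\sum_{\nu=0}^D(-1)^\nu\binom D\nu\max(x-\nu,0)^{D-1}.
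$$
This is the density of a sum of $D$ independent uniform variables on $[0,1]$.
Its symmetry and the identity $\beta_D'(x)=\beta_{D-1}(x)-\beta_{D-1}(x-1)$ show
by induction that $\beta_D'>0$ on $(0,D/2)$. They also give
$\beta_D''(D/2)=-2\beta_{D-1}'(D/2-1)<0$.

Choose $\eta>0$ so that $\beta_D''<0$ on $[D/2-\eta,D/2+\eta]$. On
$[0,D/2-\eta]$, the function $\beta_D'(x)$ is at least a positive constant times
$x^{D-2}$. So~\eqref{spline} with $p=1$ gives $c_j>0$ for
$j_0\le j\le(D/2-\eta)n$, where $j_0$ does not depend on $n$. If $j<j_0\le n$,
then $c_j$ is a coefficient of $(1-t)R_0$, and is nonnegative by
Theorem~\ref{euler}. Lastly, for large $n$, \eqref{spline} with $p=2$ shows that
$c_j$ decreases on the range $|j/n-D/2|\le\eta$. For
$(D/2-\eta)n\le j\le D(n-1)/2$ we conclude that $c_j>c_{D(n-1)+1-j}=-c_j$.
\end{proof}

\section{Entries far from the ends}\label{bulk}

Throughout this section $k$ is large, $k\le n/2$, and $J$ is the least integer
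with $2^J\ge16k$. Let $F=F_i$ be a test element for $(k,J)$. In view
of~\eqref{three} we take $i\ge4$, so that $16\le N\le64k$. By~\eqref{mono}, the
leading term of $F$ is $q^E$, where $E=Nk(n-k)$. We put $q=\ee^\omega$ and regard
$F$ and $a_k$ as functions of $\omega$. For real $s\ge0$ let
$$
\delta=s+\frac1n,\qquad W=\frac1{s+1/k}.
$$
The letters $c$ and $C$ denote positive constants which may change from line to
line. These and all implied constants are absolute unless we say otherwise.

We will show that the coefficients of $F$, weighted by powers of $\ee^s$, obey a
local limit theorem. The first step is to find a zero-free region for $F$;
compare~\cite{mis} for the use of such regions in limit theorems. Let
$X_j(k)=a_{k-1}^{(j)}a_{k+1}^{(j)}/(a_k^{(j)})^2$. These functions extend to a
complex index $z$ by
\begin{equation}\label{X}
\begin{aligned}
X_0(z)&=\frac{\sinh(z\omega)\,\sinh((n-z)\omega)}
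{\sinh((z+1)\omega)\,\sinh((n-z+1)\omega)},\\
X_{j+1}(z)&=X_j(z)^2\,\frac{(1-X_j(z-1))(1-X_j(z+1))}{(1-X_j(z))^2}.
\end{aligned}
\end{equation}
With $r_j=1$ for $j<J$ and $r_J=8/3$, we have
\begin{equation}\label{Psi}
F=a_k^N\Psi,\qquad\Psi=\prod_{j<i}\bigl(1-r_jX_j(k)\bigr)^{2^{i-1-j}}.
\end{equation}

We need two standard facts. First, if $h$ is analytic with
$|\operatorname{Im}h|\le A$ on a disk of radius $R$, then $h^{(p)}=O(AR^{-p})$
for $p=1,2,3$ on the concentric disk of radius $R/2$. This is the
Borel--Carath\'eodory inequality. Second, let $G(x)=x\coth x$. For real
$x_0\ge0$ we have $G(x_0)\ge(1+x_0)/2$ and $G''(x_0)>0$. On the disk
$|x-x_0|\le(1+x_0)/2$, the function $G$ is analytic and
\begin{equation}\label{G}
G'(x)=O(1),\qquad G''(x),\ G'''(x)=O(\ee^{-x_0/2}).
\end{equation}

The next proof applies~\eqref{X} on shrinking disks. For real sequences this
method appears in~\cite[Section 2]{xzz}, which also describes related work of
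Liu and Mao. Here we carry along the complex parameter $\omega$.

\begin{lem}\label{zero}
There is an absolute $\ep>0$ such that, for all large $k$ and all $s\ge0$, the
function $\Psi$ has an analytic logarithm on $|\omega-s|\le\ep\delta$ with
$|\operatorname{Im}\log\Psi|\le\pi N/2$. Moreover $\Psi(s)>0$, and
$\Psi(s)\ge(c/W)^N$ if $W\ge1$.
\end{lem}

\begin{proof}
Let $|\omega-s|\le\ep\delta$ and $|z-k|\le\ep k$, with $k\ge1/\ep$. We have
$$
-\log X_0(z)=\int_z^{z+1}\frac{G(u\omega)}u\,du
+\int_{n-z}^{n-z+1}\frac{G(u\omega)}u\,du.
$$
In these integrals $u=u_0(1+O(\ep))$, where $u_0$ is $k$ or $n-k$. Since
$u_0\le n$, it follows that $u\omega-u_0s=O(\ep(1+u_0s))$. By~\eqref{G} the
integrand is $(1+O(\ep))G(u_0s)/u_0$, whose real part is at least
$(s+1/u_0)/4$ if $\ep$ is small. Thus $\log|X_0(z)|\le-1/(4W)$.

Let $R=\ep k/(J+1)$. We claim that, for $j\le J$ and $|z-k|\le\ep k-jR$, the
function $X_j$ is analytic in $z$ and $\omega$ and
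$$
\log|X_j(z)|\le-\frac{2^j}{4W}+(2^j-1)\frac C{R^2}\le-\frac{2^j}{8W}.
$$
The second inequality holds for large $k$, since $J=O(\log k)$ and $W\le k$.
Suppose the claim holds for $j$. Then $\log(1-X_j)$ is analytic and its
imaginary part is at most $\pi/2$ in absolute value. So its second difference
in $z$ is $O(R^{-2})$ on the next disk, and~\eqref{X} gives the claim for
$j+1$.

In particular $|X_j(k)|\le\ee^{-1/(8W)}$ for all $j$, and
$r_J|X_J(k)|\le\frac83\ee^{-2}<\frac12$. The exponents in~\eqref{Psi} sum to
$N-1$, and the lemma follows.
\end{proof}

Away from the real axis we will bound the monomials~\eqref{mono} separately.
The second estimate below uses exponentially tilted independent variables, a
device applied to Gaussian polynomials in~\cite{mpp}.

\begin{lem}\label{minor}
Let $\ep_1>0$, $W\ge8$, $|h-k|\le k/2$ and $\ep_1\delta\le|\theta|\le\pi/2$. Then
$$
\frac{|a_h(s+\ii\theta)|}{a_h(s)}\le C\min\left(\frac\delta{|\theta|},\ \ee^{-cW}\right),
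$$
where $c$ and $C$ depend only on $\ep_1$.
\end{lem}

\begin{proof}
Since $a_h=a_{n-h}$, we may assume $k/2\le h\le n/2$. Write
$a_h=\sum_dm_d\qi d$ with $m_d\ge0$. Then $\sum_dm_d$ is a central coefficient
of $a_h$, so it counts the $h$-subsets of $\{1,\ldots,n\}$ with a certain sum.
Such a subset is determined by any $h-1$ of its elements. Hence
$$
\sum_dm_d\le\frac1h\binom n{h-1}\le\frac2n\,a_h(0)\le\frac2n\,a_h(s).
$$
For $\omega=s+\ii\theta$ we have $|\sinh d\omega|\le1+\sinh ds$ and
$|\sinh\omega|\ge|\sin\theta|$. So
$|a_h(\omega)\sin\theta|\le(2/n+\sinh s)\,a_h(s)$, which gives the first bound.

For the second, define $p_1\ge\cdots\ge p_n$ by
$p_j/(1-p_j)=\zeta\ee^{(n+1-2j)s}$, where $\zeta>0$ is chosen so that
$\sum_jp_j=h$. Let $S$ be a sum of independent Bernoulli variables with these
means. Put $v_j=p_j(1-p_j)$ and $v=\sum_jv_j$. Darroch~\cite{dar} proved that if
the mean of such a sum is an integer, then it is a most likely value. By
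Chebyshev's inequality, $\Pr(S=h)\ge c/(1+\sqrt v)$. Now $a_h$ is the
coefficient of $x^h$ in $\prod_j(1+q^{n+1-2j}x)$. Cauchy's estimate on
$|x|=\zeta$ gives
\begin{align*}
\frac{|a_h(s+\ii\theta)|}{a_h(s)}
&\le\frac1{\Pr(S=h)}\max_\phi\prod_j\bigl|1-p_j+p_j\ee^{\ii(\phi-2j\theta)}\bigr|\\
&\le C(1+\sqrt v)\max_\phi\exp\Bigl(-\sum_jv_j\bigl(1-\cos(\phi-2j\theta)\bigr)\Bigr).
\end{align*}
As $n\ge1/\delta\ge8$, we can cut $\{1,\ldots,n\}$ into intervals with lengths
between $1/(4\delta)$ and $1/\delta$. On each interval the $v_j$ are within a
factor $\ee^2$ of one another. On an interval of length $L$, the average of the
cosine is at most $|\sin L\theta|/(L|\sin\theta|)\le1-c$, because $L\ge2$ and
$L|\theta|\ge\ep_1/4$. So the sum in the exponent is at least $cv$.

It remains to see that $v\ge cW$. If $p_1\le9/10$ then $v\ge h/10\ge W/20$.
Otherwise $p_n\le1/2$, and the odds $p_j/(1-p_j)$ fall by a factor $\ee^{2s}$ at
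each step. Then at least $c/s\ge cW$ of the $p_j$ lie in $[1/2,9/10]$.
\end{proof}

By Lemma~\ref{zero}, $H(s)=\log F(s)$ is defined for all $s\ge0$. We have
$H'(0)=0$, and $H'(s)\to E$ as $s\to\infty$. Let
$$
\varphi_s(\theta)=\frac{F(s+\ii\theta)}{F(s)}\,\ee^{-\ii\theta H'(s)}
\qquad(|\theta|\le\pi/2),
$$
and let $\varphi_s$ be zero elsewhere. When $H''(s)>0$, put
$$
\sigma=\sqrt{H''(s)},\qquad
\Delta(s)=\int_{-\infty}^\infty(1+x^2)\bigl|\varphi_s(x/\sigma)-\ee^{-x^2/2}\bigr|\,dx.
$$
The next two lemmas show that $\Delta(s)$ is small, first for small $s$ and then
for the other values we need.

\begin{lem}\label{small}
If $W$ is sufficiently large, then $H''(s)\asymp NW/\delta^2$ and
$\Delta(s)=O(W^{-1/2})$.
\end{lem}

\begin{proof}
Let $\nu(u)$ be the number of $h\in\{1,\ldots,k\}$ with $h\le u<n-k+h$. For
$|\omega-s|\le\ep\delta$, the product formula for $a_k$ gives
$$
\log a_k(\omega)=\int_1^n\nu(u)\frac{G(u\omega)}u\,du.
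$$
We have $\nu(u)\le\min(u,k)$, $us\ge u\delta-1$ and $\min(1/\delta,k)\asymp W$.
So~\eqref{G} shows that the $p$th derivative is $O(W\delta^{-p})$ for $p=2,3$.
The second derivative at $s$ is the integral of the nonnegative function
$u\nu(u)G''(us)$. On the range $1/(4\delta)\le u\le1/(2\delta)$ we have
$\nu(u)=\min(\lfloor u\rfloor,k)$, so this range contributes at least
$cW/\delta^2$. By Lemma~\ref{zero}, the $p$th derivative of $\log\Psi$ is
$O(N\delta^{-p})$ on $|\omega-s|\le\ep\delta/2$. Writing $V=NW$, we obtain for
large $W$
\begin{equation}\label{major}
H''(s)\asymp V/\delta^2,\qquad
H'''(s+\ii\theta)=O(V/\delta^3)\quad(|\theta|\le\ep\delta/2).
\end{equation}
In this range, Taylor's theorem gives
$\log\varphi_s(x/\sigma)=-x^2/2+O(|x|^3V^{-1/2})$. Fix $\ep_1\le\ep/2$ so small
that the error is at most $x^2/4$ for $|x/\sigma|\le\ep_1\delta$. These $x$
contribute $O(V^{-1/2})$ to $\Delta(s)$.

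Now let $\ep_1\delta\le|\theta|\le\pi/2$. The sequence $a_0(s),\ldots,a_n(s)$ is
log-concave by~\eqref{X}, so each monomial~\eqref{mono} is at most $a_k(s)^N$ at
$s$. Apply the first bound of Lemma~\ref{minor} to four of its factors, and the
second to the others. With the lower bound for $\Psi(s)$, this gives
\begin{equation}\label{tail}
|\varphi_s(\theta)|\le(CW)^N\ee^{-c(N-4)W}(\delta/\theta)^4
\le C\ee^{-cV}(\delta/\theta)^4
\end{equation}
for large $W$. The remaining $x$ satisfy $|x|\ge c\sqrt V$, so they also
contribute $O(V^{-1/2})$.
\end{proof}

\begin{lem}\label{large}
Fix $s_0>0$ and let $k$ be large in terms of $s_0$. Then $\mu_d\ge0$ for
$d>E-k/2$. If $s\ge s_0$ and $H'(s)\le E-k/2$, then $H''(s)\ge ck$ and
$\Delta(s)=O(k^{-1/2})$, with constants depending on $s_0$.
\end{lem}

\begin{proof}
All constants in this proof may depend on $s_0$. Let $t=\ee^{-2\omega}$ satisfy
$|t|\le\ee^{-s_0}$. For integers $z$ with $|z-k|\le J$ we have
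$X_0(z)=t\,(1+O(|t|^{k-J}))$. Each application of~\eqref{X} multiplies the
relative error by at most a constant, as long as that error is small. Since
$J=O(\log k)$, we get $X_j(k)=t^{2^j}(1+O(k^C|t|^{k-J}))$ for $j\le J$. Also
$$
q^{-k(n-k)}a_k=(1+O(|t|^k))\prod_{h\ge1}(1-t^h)^{-1}.
$$
As $2^J\ge k$, the factor $r_J$ in~\eqref{Psi} affects only the error. Therefore
$$
q^{-E}F=\bigl(1+O(|t|^{k/2})\bigr)Q(t),\qquad
Q(t)=\prod_{j<i}(1-t^{2^j})^{N/2^{j+1}}\prod_{h\ge1}(1-t^h)^{-N}.
$$
After cancellation, $Q$ is a product of factors $1/(1-t^h)$, including $N/2$
copies of $1/(1-t)$. The coefficients of $q^{-E}F$ and $Q$ agree in degrees less
than $k/2$, so the first assertion follows from~\eqref{mu}.

Write $\log Q=\sum_{p\ge1}\lambda_pt^p$, so that $\lambda_1=N/2$ and
$0\le\lambda_p\le Np$. Let $s\ge s_0$, $r=\ee^{-2s}$ and $V=Nr$. On the line
$\operatorname{Re}\omega=s$, Cauchy's estimate on disks of radius $s_0/2$ shows
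that $H-E\omega-\log Q$ and its first three derivatives are $O(r^{k/4})$. Hence
$$
E-H'(s)=O(V),\qquad H''(s)\asymp V,\qquad H'''(s+\ii\theta)=O(V),
$$
and $|\varphi_s(\theta)|\le C\exp(-V(1-\cos2\theta)/2)$. The first estimate and
the hypothesis on $H'(s)$ give $V\ge ck$. The others give~\eqref{major} and the
final bound in~\eqref{tail}, with $\delta$ replaced by $1$. So
$\Delta(s)=O(V^{-1/2})$ as before.
\end{proof}

\begin{prop}\label{far}
There is an absolute $k_0$ such that the index $k$ settles in row $n$ whenever
$k_0\le k\le n/2$.
\end{prop}

\begin{proof}
We will choose an absolute $\eta>0$ below. Given $\eta$, first take $s_0\le1$
small and then $k_0$ large. By Lemmas~\ref{small} and~\ref{large}, we can
arrange that $\sigma\ge1$ and $\Delta(s)\le\eta$ for every $s\ge0$ with
$H'(s)\le E-k/2$. We can also arrange that $\sigma\tanh s\ge1$ for those
$s\ge s_0$.

By Lemma~\ref{large}, we need only consider $\mu_d$ with $1\le d\le E-k/2$ and
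$d\equiv E+1\pmod2$. By~\eqref{mu}, for any $s$,
\begin{equation}\label{cauchy}
\mu_d=\frac2\pi\int_{-\pi/2}^{\pi/2}
\sinh(s+\ii\theta)\,F(s+\ii\theta)\,\ee^{-d(s+\ii\theta)}\,d\theta.
\end{equation}
We will choose $s$ so that $\mu_d$ is a positive multiple of
$\int\kappa(x)\varphi_s(x/\sigma)\,dx$, where
\begin{equation}\label{kernel}
|\kappa(x)|\le C_0(1+x^2),\qquad
\int_{-\infty}^\infty\kappa(x)\ee^{-x^2/2}\,dx\ge\frac{\sqrt{2\pi}}{\ee},
\end{equation}
and $C_0$ is an absolute constant independent of $\eta$. Then $\mu_d>0$ as soon
as $C_0\eta<\sqrt{2\pi}/\ee$.

Let $\sigma_0=\sqrt{H''(0)}$. If $d\le\sigma_0$, take $s=0$. Since $F$ is even,
\eqref{cauchy} has the required form with
$\kappa(x)=\sin(\alpha x)\sin(\beta x)/(\alpha\beta)$, where $\alpha=1/\sigma_0$
and $\beta=d/\sigma_0$. We have $|\kappa(x)|\le x^2$, and the Gaussian integral
equals $\sqrt{2\pi}\,\ee^{-(\alpha^2+\beta^2)/2}\sinh(\alpha\beta)/(\alpha\beta)$.
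As $\alpha,\beta\le1$, this gives~\eqref{kernel}.

If $d>\sigma_0$, choose $s>0$ with $H'(s)=d$. Then we may take
$$
\kappa(x)=\cos(x/\sigma)+\ii\coth(s)\sin(x/\sigma),
$$
whose Gaussian integral is $\sqrt{2\pi}\,\ee^{-1/(2\sigma^2)}$. So it is enough
to bound $\sigma\tanh s$ below by an absolute positive constant. For $s\ge s_0$
this has been arranged. For $1/n\le s\le s_0$ we have $s\ge\delta/2$, and the
bound follows from Lemma~\ref{small}. For $s\le1/n$, that lemma gives
$H''\asymp\sigma_0^2$ on $[0,s]$. Hence $\sigma_0<H'(s)\le Cs\sigma_0^2$, and so
$s\sigma\ge c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $n_0=\max(n_1,\ldots,n_{k_0})$ and $n\ge n_0$. By Propositions~\ref{fixed}
and~\ref{far}, every index $1\le k\le n/2$ settles in row $n$. By the symmetry
of the row, so does every index $n/2\le k<n$. All other indices settle at level
$0$. Now apply Lemma~\ref{settle}.
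\end{proof}

\section{Short rows, columns and other lines}\label{open}

Theorem~\ref{main} and the computations in~\cite{ms} leave
Conjecture~\ref{ms:con} open only for $54\le n<n_0$. We made no attempt to keep
the constants in Section~\ref{bulk} small, and we expect that closing the gap by
computer would require much sharper ones. Those computations concern
coefficients only, which leads to a stronger question.

\begin{question}
Does Theorem~\ref{main} hold with $n_0=0$? Is there a natural construction of
$SL_2$-modules whose characters are the iterates?
\end{question}

McNamara and Sagan also conjectured infinite $q$-log-concavity for the columns
of the quantum triangle and for the lines $\left(\qua{n+mu}{mv}\right)_{m\ge0}$
with $0\le u<v$; see~\cite[Conjecture 5.5(b),(c)]{ms}. We have not proved these.
Letting the column number or $n$ tend to infinity, as in~\eqref{lim}, shows that
they would imply a positive answer to the following question.

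\begin{question}
Are the sequences
$$
\Bigl(\,\prod_{h=1}^m\frac1{1-t^h}\Bigr)_{m\ge0}\qquad\text{and}\qquad
\Bigl(t^{v(v-u)m(m-1)/2}\prod_{h=1}^{mv}\frac1{1-t^h}\Bigr)_{m\ge0}
$$
infinitely $t$-log-concave?
\end{question}

Theorem~\ref{euler} answers this for the second sequence when $u=0$ and $v=1$.

\end{document}
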